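\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NCQSym}{\mathrm{NCQSym}}
\newcommand{\NCSym}{\mathrm{NCSym}}
\newcommand{\NCPeak}{\mathrm{NC}\Pi}
\newcommand{\NCOmega}{\mathrm{NC}\Omega}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\boldeta}{\boldsymbol{\eta}}
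\newcommand{\scrC}{\mathscr{C}_\phi^\psi}
\newcommand{\scrD}{\mathscr{D}_\phi^\psi}

\title[The peak algebra in noncommuting variables by cutting posets]{The peak algebra in noncommuting variables\\ by cutting posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 16T30, 06A07}
\keywords{quasisymmetric functions, peak algebra, internal coproduct, enriched $P$-partitions}

\begin{document}

\begin{abstract}
Aliniaeifard and Li proved that the peak algebra in noncommuting variables, $\NCPeak$, is a left co-ideal of $\NCQSym$ under the internal coproduct, and they determined the structure constants by a signed recursion. We give a short proof of their theorem, based on the fact that the internal coproduct cuts a labelled poset into pieces. The proof produces a formula without signs, so it also confirms their conjecture that the structure constants are nonnegative. We then use the same cutting rule to recover their theorems on the labelled descent-to-peak map and on the symmetric elements of $\NCPeak$.
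\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gessel \cite{G84} obtained the fundamental quasisymmetric functions from Stanley's $P$-partitions \cite{Sta72}, and he computed their internal coproduct by letting a $P$-partition take values in a lexicographically ordered product. Stembridge \cite{S97} introduced enriched $P$-partitions, whose generating functions span the peak algebra $\Pi\subseteq\QSym$, together with the descent-to-peak map $\Theta_{\QSym}:\QSym\to\Pi$. The Hopf structure of $\Pi$ was studied in \cite{BMSvW}, and Schocker \cite{S05} showed that $\Pi$ is a left co-ideal for the internal coproduct. Petersen \cite{P07} carried Gessel's method over to enriched $P$-partitions and found structure constants for peak algebras in this way.

In \cite{AL}, Aliniaeifard and Li lifted this theory to noncommuting variables. Their main result on the internal coproduct, \cite[Theorem 13.1]{AL}, expands the coproduct of each enriched monomial function and shows that $\NCPeak$ is a left co-ideal of $\NCQSym$. It rests on an identity for the M\"obius function of the poset of odd set compositions \cite[Theorem 12.5]{AL}. They prove that identity by an induction involving cyclic group actions, an equivalence relation on compositions and a binomial computation. They conjectured that the resulting structure constants are nonnegative \cite[Conjecture 12.9]{AL}. Zhao, Lin and Zang \cite{ZLZ}, and later Kim and Lin \cite{KL}, proved an identity that evaluates one family of these constants as tangent numbers. We know of no other proof of the theorem, and of no earlier proof of the conjecture.

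We prove the theorem and the conjecture together. An enriched monomial function is essentially the generating function of a chain. The internal coproduct cuts this chain into segments, the segments are shuffled, and each shuffle contributes one term for every subset of its peaks. No induction is needed, and the M\"obius function identity becomes a consequence of the theorem.

The tools are classical, although we prove each of them here. The closest earlier arguments are those of Gessel and Petersen. Lemma \ref{lem:ext} is the fundamental lemma of Stanley and Stembridge. Lemma \ref{lem:chain} is Stembridge's monomial expansion \cite[Proposition 2.2]{S97} written in Hsiao's basis \cite{H07}; it appears for noncommuting variables in \cite[Sections 6 and 7]{AL}. Grinberg and Vassilieva \cite{GV} treat enriched monomial functions as weighted chains in order to multiply them. Cutting a poset is an instance of a coproduct followed by a product in a Hopf monoid \cite{AM}. Our contribution is to observe that these tools compute the internal coproduct of $\NCPeak$ directly.

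Section \ref{sec:synopsis} gives the definitions and states the results. Section \ref{sec:prelim} rewrites enriched $P$-partitions in terms of lexicographic order. In Section \ref{sec:basis} we expand the generating function of a chain and deduce the dimension of $\NCPeak$. In Section \ref{sec:coideal} we prove the main theorem; from the earlier sections this uses only the notation and Lemmas \ref{lem:ext} and \ref{lem:chain}. The remaining sections are applications. Section \ref{sec:identities} expresses the structure constants by alternating words, and Sections \ref{sec:theta} and \ref{sec:Q} treat the labelled descent-to-peak map and the Schur $Q$-functions in noncommuting variables.

\section{A synopsis}\label{sec:synopsis}

\subsection{Set compositions and the internal coproduct}
A \emph{set composition} $\phi=\phi_1|\cdots|\phi_m\vDash[n]$ is an ordered partition of $[n]=\{1,\dots,n\}$ into nonempty blocks. Its \emph{length} is $\ell(\phi)=m$, and it is \emph{odd} if every block has odd size. We write $\psi\le\phi$ if $\psi$ is obtained from $\phi$ by erasing bars. The set composition $\psi\wedge\chi$ lists the nonempty sets $\psi_i\cap\chi_j$ in lexicographic order of $(i,j)$. Erasing a bar of $\chi$ can only erase bars of $\psi\wedge\chi$, so
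\begin{equation}\label{eq:monotone}
\chi\le\xi\quad\text{implies}\quad\psi\wedge\chi\le\psi\wedge\xi .
\end{equation}

The \emph{type} of a map $u$ from $[n]$ to a totally ordered set is the list of its nonempty fibres, in increasing order of the values. For $u:[n]\to\mathbb N=\{1,2,\dots\}$ put $\bx_u=\bx_{u(1)}\cdots\bx_{u(n)}$, where the variables do not commute. Let $\bM_\phi$ be the sum of the $\bx_u$ over all $u$ of type $\phi$. These series form a basis of the $\mathbb Q$-algebra $\NCQSym=\bigoplus_n\NCQSym_n$, whose \emph{internal coproduct} is
\[
\Delta^\circ(\bM_\phi)=\sum_{\psi\wedge\chi=\phi}\bM_\psi\otimes\bM_\chi .
\]
For odd $\phi\vDash[n]$, the \emph{enriched monomial function} is
\begin{equation}\label{eq:eta}
\boldeta_\phi=(-1)^{p(\phi)}\sum_{\chi\le\phi}2^{\ell(\chi)}\bM_\chi,
\qquad\text{where } p(\phi)=\frac{n-\ell(\phi)}2 .
\end{equation}
Degree $0$ consists of the constants, and we assume $n\ge1$ in all formulas.

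\subsection{Enriched $P$-partitions and the peak algebra}
A \emph{labelled poset} $P$ is a partial order $<_P$ on $[n]$ together with a bijection $\gamma:[n]\to[n]$. An \emph{enriched $P$-partition} is a map $g:[n]\to\{-1\prec1\prec-2\prec2\prec\cdots\}$ such that, whenever $a<_Pb$, one of the following holds:
\begin{enumerate}
\item $g(a)\prec g(b)$;
\item $g(a)=g(b)>0$ and $\gamma(a)<\gamma(b)$;
\item $g(a)=g(b)<0$ and $\gamma(a)>\gamma(b)$.
\end{enumerate}
Those with only positive values are the ordinary \emph{$P$-partitions}. Let $\bK_P=\sum_g\bx_{|g|}$, summed over the enriched $P$-partitions, and let $\bF_P$ be the same sum over the ordinary ones. The \emph{peak algebra in noncommuting variables} $\NCPeak$ is the span of all the $\bK_P$. These are the series $\bK_{(P,\gamma,\sigma)}$ and $\bF_{(P,\gamma,\sigma)}$ of \cite{AL}, with $\sigma$ used to identify the ground set with $[n]$.

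The peak set of a permutation $\tau$ of $[m]$ is
\[
\Peak(\tau)=\{s:1<s<m,\ \tau(s-1)<\tau(s)>\tau(s+1)\}.
\]
The sets that arise, called \emph{peak sets}, are the subsets of $\{2,\dots,m-1\}$ with no two consecutive elements. If $S$ is such a set and $\xi$ has $m$ blocks, let $\xi/S$ be obtained from $\xi$ by erasing the two bars next to $\xi_s$ for every $s\in S$. For example,
\[
(1|4|3|2|6|5)/\{2,4\}=12346|5 .
\]
The bars are erased in disjoint pairs. Hence, if $\xi$ is odd, then $\xi/S$ is odd and $p(\xi/S)=p(\xi)+|S|$.

\subsection{The results}
Let $\phi$ be odd of length $m$, and let $\psi\le\phi$. Following \cite[Section 12]{AL}, let $\scrC$ be the set of rearrangements $\xi=\phi_{\tau(1)}|\cdots|\phi_{\tau(m)}$ of the blocks of $\phi$ such that $\psi\wedge\xi=\phi$. For such a $\xi$ we put $\Peak(\xi)=\Peak(\tau)$. Let $\scrD$ be the set of odd $\chi$ with $\chi\le\xi$ for some $\xi\in\scrC$. The constants $C_\chi^{\phi\psi}$ of Aliniaeifard and Li are the unique solution of the triangular system
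\begin{equation}\label{eq:recursion}
\sum_{\zeta\in\scrD,\ \zeta\ge\chi}(-1)^{p(\zeta)}C_\zeta^{\phi\psi}
=(-1)^{p(\phi)}2^{\ell(\psi\wedge\chi)-\ell(\chi)}
\qquad(\chi\in\scrD).
\end{equation}

\begin{Theorem}\label{thm:main}
We have the following.
\begin{enumerate}
\item $\Delta^\circ(\NCPeak)\subseteq\NCQSym\otimes\NCPeak$.
\item For every odd set composition $\phi$,
\[
\Delta^\circ(\boldeta_\phi)=\sum_{\psi\le\phi}\bM_\psi\otimes\sum_{\chi\in\scrD}C_\chi^{\phi\psi}\boldeta_\chi .
\]
\item $C_\chi^{\phi\psi}$ is the number of pairs $(\xi,S)$ with $\xi\in\scrC$, $S\subseteq\Peak(\xi)$ and $\xi/S=\chi$. In particular, it is a nonnegative integer.
\end{enumerate}
\end{Theorem}

Parts (1) and (2) are \cite[Theorem 13.1]{AL}, and part (3) proves \cite[Conjecture 12.9]{AL}. We also give short proofs of the following results of \cite{AL}.
\begin{itemize}
\item The $\boldeta_\phi$, with $\phi$ odd, form a basis of $\NCPeak$ (Theorem \ref{thm:basis}).
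\item The rule $\bF_P\mapsto\bK_P$ defines a surjective Hopf algebra morphism $\Theta:\NCQSym\to\NCPeak$ that lifts $\Theta_{\QSym}$ (Theorem \ref{thm:theta}).
\item $\Theta(\NCSym)=\NCSym\cap\NCPeak$, where $\NCSym$ is the algebra of symmetric functions in noncommuting variables (Theorem \ref{thm:Q}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coefficients}
For $f\in\NCQSym_n$, let $f(\chi)$ be the coefficient of $\bM_\chi$ in $f$. If $u$ is any map of type $\chi$, we also write $f(u)=f(\chi)$ and $\ell(u)=\ell(\chi)$. In this notation the definition of $\Delta^\circ$ reads
\begin{equation}\label{eq:translate}
\Delta^\circ(f)=\sum_{\psi\vDash[n]}\bM_\psi\otimes f^\psi,
\qquad\text{where } f^\psi(\chi)=f(\psi\wedge\chi).
\end{equation}
Tuples are always compared lexicographically. Thus, if $u$ has type $\psi$ and $v$ has type $\chi$, then the map $a\mapsto(u(a),v(a))$ has type $\psi\wedge\chi$.

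\subsection{Signs and linear extensions}
Write $g(a)=\epsilon(a)u(a)$ with $u(a)\in\mathbb N$ and $\epsilon(a)=\pm1$. The three cases in the definition of an enriched $P$-partition combine into the single condition
\begin{equation}\label{eq:lex}
\bigl(u(a),\epsilon(a)\gamma(a)\bigr)<\bigl(u(b),\epsilon(b)\gamma(b)\bigr)
\qquad\text{for all } a<_Pb .
\end{equation}
This condition depends on $u$ only through its type. So, for a map $u$ into any totally ordered set, $\bK_P(u)$ is the number of $\epsilon\in\{\pm1\}^n$ satisfying \eqref{eq:lex}. The coefficient $\bF_P(u)$ is the same count with only $\epsilon=(1,\dots,1)$ allowed.

\begin{Lemma}\label{lem:ext}
We have $\bK_P=\sum_w\bK_w$ and $\bF_P=\sum_w\bF_w$, where $w$ runs over the linear extensions of $P$, each with the labelling $\gamma$.
\end{Lemma}

\begin{proof}
For fixed $u$ and $\epsilon$, the $n$ pairs $(u(a),\epsilon(a)\gamma(a))$ are distinct, so they increase along exactly one total order of $[n]$. Condition \eqref{eq:lex} says that this order extends $P$.
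\end{proof}

\section{Chains and the dimension of the peak algebra}\label{sec:basis}

Let $w$ be a labelled chain $w_1<_w\cdots<_ww_n$. Its ascents, its descents and its peak set $\Peak(w)$ are those of the permutation $\gamma(w_1)\cdots\gamma(w_n)$. We also write $w$ for the set composition $w_1|\cdots|w_n$.

\begin{Lemma}\label{lem:chain}
For every labelled chain $w$,
\[
\bK_w=\sum_{S\subseteq\Peak(w)}\boldeta_{w/S}.
\]
\end{Lemma}

\begin{proof}
Both sides vanish at $u$ unless $u(w_1)\le\cdots\le u(w_n)$, so assume this. Then \eqref{eq:lex} imposes one condition for each of the $n-\ell(u)$ indices $i$ with $u(w_i)=u(w_{i+1})$. It requires $\epsilon(w_{i+1})=1$ if $i$ is an ascent, and $\epsilon(w_i)=-1$ if $i$ is a descent.

Put $e_s=1$ if $u(w_{s-1})=u(w_s)=u(w_{s+1})$, and $e_s=0$ otherwise. Two conditions concern the same sign $\epsilon(w_s)$ exactly when $s$ is a peak and $e_s=1$, and then they contradict each other. If this never happens, $\ell(u)$ signs remain free. Therefore
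\[
\bK_w(u)=2^{\ell(u)}\prod_{s\in\Peak(w)}(1-e_s)
=\sum_{S\subseteq\Peak(w)}(-1)^{|S|}2^{\ell(u)}\prod_{s\in S}e_s .
\]
The last product is $1$ exactly when the type of $u$ is $\le w/S$. Since $p(w/S)=|S|$, the term indexed by $S$ is $\boldeta_{w/S}(u)$.
\end{proof}

The lemma shows that $\bK_w$ depends only on the total order $w$ and on $B=\Peak(w)$, so we may denote it by $\bK_{(B,w)}$. Inclusion-exclusion gives
\begin{equation}\label{eq:invert}
\boldeta_{w/B}=\sum_{S\subseteq B}(-1)^{|B|-|S|}\bK_{(S,w)}
\end{equation}
for every peak set $B$. Hence \eqref{eq:eta} agrees with the definition in \cite[Section 7]{AL}.

\begin{Theorem}[{\cite[Theorem 7.5]{AL}}]\label{thm:basis}
The $\boldeta_\phi$, with $\phi\vDash[n]$ odd, form a basis of $\NCPeak_n$. So do the $\bK_{(B,w)}$ for which $w$ lists each block of $w/B$ increasingly. In particular, $\dim\NCPeak_n$ is the number of odd set compositions of $[n]$.
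\end{Theorem}

\begin{proof}
Each odd $\phi$ equals $w/B$ for exactly one pair as in the statement: list each block increasingly, and let $B$ consist of the positions that are even within their block. So $\boldeta_\phi\in\NCPeak$ by \eqref{eq:invert}. These elements span by Lemmas \ref{lem:ext} and \ref{lem:chain}, and they are independent because \eqref{eq:eta} is triangular. The condition on $(B,w)$ passes to $(S,w)$ for $S\subseteq B$, so Lemma \ref{lem:chain} relates the two families unitriangularly.
\end{proof}

\section{The peak algebra as a left co-ideal}\label{sec:coideal}

\subsection{Cutting a poset}
Call $\psi\vDash[n]$ \emph{compatible} with $P$ if there is no relation $a<_Pb$ with $b$ in an earlier block of $\psi$ than $a$. Let $P_\psi$ be the labelled poset obtained from $P$ by keeping the labelling and deleting all relations between different blocks of $\psi$.

\begin{Lemma}\label{lem:cut}
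If $\psi$ is compatible with $P$, then $(\bK_P)^\psi=\bK_{P_\psi}$ and $(\bF_P)^\psi=\bF_{P_\psi}$. Otherwise $(\bK_P)^\psi=(\bF_P)^\psi=0$. Consequently,
\begin{equation}\label{eq:cut}
\Delta^\circ(\bK_P)=\sum_{\psi\text{ compatible with }P}\bM_\psi\otimes\bK_{P_\psi}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $u$ have type $\psi$. By \eqref{eq:translate} and \eqref{eq:lex}, the coefficient $(\bK_P)^\psi(v)$ counts the $\epsilon$ such that
\[
\bigl(u(a),v(a),\epsilon(a)\gamma(a)\bigr)<\bigl(u(b),v(b),\epsilon(b)\gamma(b)\bigr)
\qquad\text{for all } a<_Pb .
\]
This inequality fails if $u(a)>u(b)$ and holds if $u(a)<u(b)$. If $u(a)=u(b)$, it is the inequality \eqref{eq:lex} for $v$ and $P_\psi$. For $\bF_P$, allow only $\epsilon=(1,\dots,1)$.
\end{proof}

\subsection{The internal coproduct of an enriched monomial function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from \eqref{eq:cut}. For the other parts we show that
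\begin{equation}\label{eq:positive}
\Delta^\circ(\boldeta_\phi)=\sum_{\psi\le\phi}\bM_\psi\otimes\sum_{\xi\in\scrC}\ \sum_{S\subseteq\Peak(\xi)}\boldeta_{\xi/S}.
\end{equation}

First let $\phi=1|2|\cdots|m$, and let $P$ be the chain $1<2<\cdots<m$ with the identity labelling. It has no peaks, so $\boldeta_\phi=\bK_P$ by Lemma \ref{lem:chain}. The set compositions compatible with $P$ are the $\psi\le\phi$. The linear extensions of $P_\psi$ are the orderings of $[m]$ in which each block of $\psi$ appears increasingly, that is, the elements of $\scrC$. So \eqref{eq:cut}, Lemma \ref{lem:ext} and Lemma \ref{lem:chain}, applied in this order, give \eqref{eq:positive}.

Now let $\phi\vDash[n]$ be any odd set composition of length $m$. For $\chi\vDash[m]$, define $\widehat\chi\vDash[n]$ by replacing each $i$ with the elements of $\phi_i$. This identifies the set compositions of $[m]$ with those of $[n]$ that split no block of $\phi$, and the identification respects $\ell$, $\le$ and $\wedge$. If a set composition splits no block of $\phi$, then neither do its coarsenings, nor its factors under $\wedge$. Hence the linear map $L:\bM_\chi\mapsto\bM_{\widehat\chi}$ satisfies $\Delta^\circ L=(L\otimes L)\Delta^\circ$. For odd $\chi$, the set composition $\widehat\chi$ is odd and $p(\widehat\chi)=p(\chi)+p(\phi)$, so $L(\boldeta_\chi)=(-1)^{p(\phi)}\boldeta_{\widehat\chi}$. Applying $L\otimes L$ to the first case and cancelling this sign proves \eqref{eq:positive}.

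Finally, fix $\psi\le\phi$, and let $c_\zeta$ be the number of pairs $(\xi,S)$ in \eqref{eq:positive} with $\xi/S=\zeta$. It is zero unless $\zeta\in\scrD$. If $\chi\le\xi$ for some $\xi\in\scrC$, then $\psi\wedge\chi\le\phi$ by \eqref{eq:monotone}, and the coefficients of $\bM_\psi\otimes\bM_\chi$ in \eqref{eq:positive} give
\begin{equation}\label{eq:compare}
(-1)^{p(\phi)}2^{\ell(\psi\wedge\chi)}=2^{\ell(\chi)}\sum_{\zeta\in\scrD,\ \zeta\ge\chi}(-1)^{p(\zeta)}c_\zeta .
\end{equation}
Thus the $c_\zeta$ solve \eqref{eq:recursion}, and $c_\zeta=C_\zeta^{\phi\psi}$. This proves (2) and (3).
\end{proof}

\begin{Example}
Let $\phi=3|1|4|2$ and $\psi=3|124$. The elements of $\scrC$ and their contributions to \eqref{eq:positive} are as follows.
\[
\begin{array}{c|c|c|l}
\xi&\tau&\Peak(\xi)&\text{contribution}\\\hline
3|1|4|2&1234&\emptyset&\boldeta_{3|1|4|2}\\
1|3|4|2&2134&\emptyset&\boldeta_{1|3|4|2}\\
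1|4|3|2&2314&\{2\}&\boldeta_{1|4|3|2}+\boldeta_{134|2}\\
1|4|2|3&2341&\{3\}&\boldeta_{1|4|2|3}+\boldeta_{1|234}
\end{array}
\]
These are the six terms found from the recursion in \cite[Example 13.2]{AL}.
\end{Example}

\section{Alternating words and combinatorial identities}\label{sec:identities}

For nonnegative integers $a_1,\dots,a_k$ with odd sum $d$, let $N(a_1,\dots,a_k)$ be the number of words
\[
y_1\le y_2>y_3\le y_4>\cdots>y_d
\]
in which each letter $i$ occurs $a_i$ times.

\begin{Corollary}\label{cor:words}
Let $\chi\in\scrD$, and let $a_{ij}$ be the number of blocks of $\phi$ contained in $\psi_i\cap\chi_j$. Then
\[
C_\chi^{\phi\psi}=\prod_{j=1}^{\ell(\chi)}N(a_{1j},\dots,a_{\ell(\psi)j}).
\]
\end{Corollary}

\begin{proof}
To choose $\xi\in\scrC$ with $\xi\ge\chi$, we order the blocks of $\phi$ inside each $\chi_j$ so that blocks in the same $\psi_i$ keep their order from $\phi$. Two blocks in the same $\psi_i$ and in different blocks of $\chi$ are already in this order, because $\chi\in\scrD$. Record each block of $\phi$ by the index $i$ of the block $\psi_i$ containing it. The choices of $\xi$ then correspond to the choices, for each $j$, of a word with $a_{ij}$ copies of each letter $i$.

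We have $\xi/S=\chi$ for exactly one $S$, which consists of the positions that are even within their word. An ascent of $\tau$ corresponds to a weak rise of the letters, and a descent to a strict fall. So $S\subseteq\Peak(\xi)$ exactly when every word has the displayed form.
\end{proof}

\begin{Remark}
We did not assume $\chi$ odd in \eqref{eq:compare}, so that equation also proves \cite[Corollary 12.6]{AL}. Let $\mu$ be the M\"obius function of the poset of odd set compositions. Inverting \eqref{eq:recursion} gives
\begin{equation}\label{eq:mobius}
(-1)^{p(\chi)+p(\phi)}C_\chi^{\phi\psi}=\sum_{\zeta\in\scrD,\ \zeta\ge\chi}\mu(\chi,\zeta)\,2^{\ell(\psi\wedge\zeta)-\ell(\zeta)}.
\end{equation}
By the one-block case of \eqref{eq:compare}, the sum of the left side over $\chi\in\scrD$ is $2^{\ell(\psi)-1}$. The resulting identity is \cite[Theorem 12.5]{AL}.

If $n$ is odd, $\psi=\phi=1|\cdots|n$ and $\chi=[n]$, then $C_\chi^{\phi\psi}=N(1,\dots,1)$ counts the alternating permutations of $[n]$. The values of $\mu$ in \eqref{eq:mobius} are then signed Catalan numbers (see \cite[Remark 12.2]{AL}), and \eqref{eq:mobius} becomes the identity proved in \cite{ZLZ,KL}.
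\end{Remark}

\section{The descent-to-peak map through the internal coproduct}\label{sec:theta}

Let $\rho:\NCQSym\to\QSym$ be the surjective algebra morphism that lets the variables commute. It sends $\bM_\phi$ to the monomial function $M_\alpha$, where $\alpha$ lists the block sizes of $\phi$. We also write $M_A$ for $M_\alpha$, where $A\subseteq[n-1]$ is the set of proper partial sums of $\alpha$. The functions $F_A=\sum_{A\subseteq A'\subseteq[n-1]}M_{A'}$ form a basis of $\QSym_n$. Stembridge's map $\Theta_{\QSym}$ is the linear map with $\rho(\bF_P)\mapsto\rho(\bK_P)$.

Define a linear functional $\theta$ on $\QSym$ by $\theta(1)=1$ and
\[
\theta(F_A)=\begin{cases}2&\text{if $A=[j]$ for some $0\le j\le n-1$,}\\0&\text{otherwise.}\end{cases}
\]
Then define $\Theta:\NCQSym\to\NCQSym$ by $\Theta(1)=1$ and
\begin{equation}\label{eq:Theta}
\Theta(f)=\sum_{\psi\vDash[n]}\theta\rho(f^\psi)\,\bM_\psi\qquad(f\in\NCQSym_n).
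\end{equation}
This is modelled on the description of $\Theta_{\QSym}$ by a character in \cite[Example 4.9]{ABS}. Recall that the Hopf coproduct $\Delta$ of $\NCQSym$ evaluates a series on the alphabet $\bx_1<\bx_2<\cdots<\mathbf y_1<\mathbf y_2<\cdots$, where each $\bx_i$ commutes with each $\mathbf y_j$.

\begin{Theorem}[{\cite[Theorems 9.4 and 9.6]{AL}}]\label{thm:theta}
The map $\Theta$ is the unique linear map with $\Theta(\bF_P)=\bK_P$ for all labelled posets $P$. It is a Hopf algebra morphism with image $\NCPeak$, and $\rho\Theta=\Theta_{\QSym}\rho$. In particular, $\NCPeak$ is a Hopf subalgebra and a quotient of $\NCQSym$.
\end{Theorem}

\begin{proof}
Let $w$ be a labelled chain with descent set $A$. Then $\bF_w$ is the sum of the $\bM_\chi$ over those $\chi\le w$ that keep the bars in the positions of $A$. Since $w$ and $A$ are arbitrary, the $\bF_w$ span $\NCQSym$ by inclusion-exclusion. Moreover $\rho(\bF_w)=F_A$, and $w$ has no peak exactly when $A=[j]$ for some $j$. So the count in the proof of Lemma \ref{lem:chain}, with $u$ constant, gives $\theta\rho(\bF_w)=\bK_w([n])$. By Lemma \ref{lem:ext} this holds for every labelled poset.

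If $\psi$ is compatible with $P$, Lemma \ref{lem:cut} now gives
\[
\Theta(\bF_P)(\psi)=\theta\rho(\bF_{P_\psi})=\bK_{P_\psi}([n])=\bK_P(\psi\wedge[n])=\bK_P(\psi).
\]
Otherwise both ends are zero. Hence $\Theta(\bF_P)=\bK_P$. As the $\bF_P$ span, this gives uniqueness, the image and the relation with $\Theta_{\QSym}$.

By \eqref{eq:lex} we have
\[
\bK_P\bK_Q=\bK_{P\sqcup Q},\qquad\Delta(\bK_P)=\sum_I\bK_I\otimes\bK_{P\setminus I}.
\]
In the first formula the elements and labels of $Q$ are shifted past those of $P$. In the second, $I$ is the set of elements that receive an $\bx$-variable, so it runs over the lower order ideals of $P$; the elements and labels of both pieces are standardized. The same formulas hold for $\bF$, so $\Theta$ is a morphism of bialgebras, and hence of Hopf algebras.
\end{proof}

Thus $\Theta$ is the labelled descent-to-peak map $\Theta_{\NCQSym}$ of \cite{AL}. Since $\theta\rho(f)$ is the coefficient of $\bx_1^n$ in $\Theta(f)$, the functional $\theta$ is multiplicative. Inclusion-exclusion gives, with $\max\emptyset=0$,
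\begin{equation}\label{eq:thetaM}
\theta(M_\alpha)=2\sum_{j=\max A}^{n-1}(-1)^{j-|A|}
=\begin{cases}2(-1)^{n-\ell(\alpha)}&\text{if the last part of $\alpha$ is odd,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\ell(\alpha)=|A|+1$ is the number of parts.

\begin{Proposition}[{\cite[Proposition 9.2]{AL}}]
If the last block of $\phi\vDash[n]$ has even size, then $\Theta(\bM_\phi)=0$. Otherwise, let $\Odd(\phi)$ be obtained by erasing the bar after every block of even size. Then
\[
\Theta(\bM_\phi)=(-1)^{n-\ell(\phi)+p(\Odd(\phi))}\boldeta_{\Odd(\phi)}.
\]
\end{Proposition}

\begin{proof}
We have $(\bM_\phi)^\psi=0$ unless $\psi\le\phi$. In that case, the condition $(\bM_\phi)^\psi(v)=1$ prescribes the type of $v$ on each $\psi_i$ separately. Hence $\rho((\bM_\phi)^\psi)=\prod_iM_{\alpha^i}$, where $\alpha^i$ lists the sizes of the blocks of $\phi$ inside $\psi_i$. By \eqref{eq:Theta} and \eqref{eq:thetaM}, the coefficient of $\bM_\psi$ in $\Theta(\bM_\phi)$ is $(-1)^{n-\ell(\phi)}2^{\ell(\psi)}$ if every $\alpha^i$ ends in an odd part, and zero otherwise. Now compare with \eqref{eq:eta}.
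\end{proof}

\section{The symmetric elements of the peak algebra}\label{sec:Q}

For a set partition $\pi$ of $[n]$ with $\ell(\pi)$ blocks, let $\bp_\pi$ be the sum of the $\bx_u$ over all $u$ that are constant on each block. These series form the power sum basis of $\NCSym$ \cite{RS}. Call $\pi$ \emph{odd} if all its blocks have odd size. The algebra of Schur $Q$-functions in noncommuting variables is $\NCOmega=\Theta(\NCSym)$.

\begin{Theorem}[{\cite[Theorem 11.2 and Corollary 11.7]{AL}}]\label{thm:Q}
We have $\Theta(\bp_\pi)=2^{\ell(\pi)}\bp_\pi$ if $\pi$ is odd, and $\Theta(\bp_\pi)=0$ otherwise. Moreover, $\NCOmega=\NCSym\cap\NCPeak$.
\end{Theorem}

\begin{proof}
A pair of maps $(u,v)$ is constant on a block exactly when both $u$ and $v$ are. So $(\bp_\pi)^\psi=\bp_\pi(\psi)\,\bp_\pi$, and \eqref{eq:Theta} gives
\[
\Theta(\bp_\pi)=\theta\rho(\bp_\pi)\,\bp_\pi=\Bigl(\prod_{B\in\pi}\theta(M_{(|B|)})\Bigr)\bp_\pi .
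\]
The first claim follows from \eqref{eq:thetaM}. Hence $\NCOmega$ is spanned by the $\bp_\pi$ with $\pi$ odd, and it lies in $\NCSym\cap\NCPeak$.

If the inclusion were strict, then $\NCPeak_n$ would contain a nonzero $f=\sum c_\pi\bp_\pi$ in which no odd $\pi$ occurs. The longest set compositions $\chi$ with $f(\chi)\ne0$ are the orderings of the longest $\pi$ with $c_\pi\ne0$, so they are not odd. On the other hand, write $f=\sum d_\phi\boldeta_\phi$ by Theorem \ref{thm:basis}. By \eqref{eq:eta}, these same $\chi$ are the longest $\phi$ with $d_\phi\ne0$, so they are odd. This is a contradiction.
\end{proof}

\end{document}
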